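\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{exm}{Example}[section]
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{A SHORT PATHWISE PROOF OF THE EXPONENTIAL EXIT LAW FOR STOCHASTIC
DIFFERENTIAL EQUATIONS WITH HEAVY-TAILED MULTIPLICATIVE L\'EVY NOISE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pavlyukevich's theorem on the first exit time of a
gradient system under small multiplicative L\'evy noise with regularly varying
tails. On one event of probability close to 1, the exit time is enclosed between
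two exponential times determined by the noise alone. The It\^o, Stratonovich and
Marcus equations are covered together. We also show by an example that the
theorem needs a boundary condition which its original statement omits, and we
prove two-sided bounds that hold without it.
\end{abstract}

\section{Introduction}

A trajectory of the equation $\dot Y_t=-\nabla U(Y_t)$ that starts in a well of
the potential $U$ stays there forever. A random perturbation of small amplitude
$\e$ eventually drives it out, and the time this takes depends strongly on the
noise. For Brownian noise it is exponentially large in $\e^{-2}$, see Freidlin
and Wentzell \cite{FW}. For L\'evy noise with heavy tails it grows like a power
of $\e^{-1}$, because a single large jump suffices to leave the well.

The heavy-tailed problem goes back to Godovanchuk \cite{God}. Imkeller and
Pavlyukevich \cite{IP06,IP08} found the limit law for additive noise on the line
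by splitting the jumps at a level $\e^{-\rho}$. Pavlyukevich \cite{Pav} treated
multiplicative noise in $\R^n$ in the senses of It\^o, Stratonovich and Marcus.
He showed that the Laplace transform of the normalised exit time converges to
$(1+u)^{-1}$ for all $u>-1$. His proof combines exponential estimates for
stochastic integrals, a Lyapunov function on polynomially long time intervals,
and a geometric series obtained by restarting the process at every big jump. For
the upper bound on this series it refers to earlier papers.

Several later works extend this result. H\"ogele and Pavlyukevich \cite{HP14}
allowed general attractors and obtained the exit location, with $u>0$. H\"ogele
\cite{Hoe} studied reaction--diffusion equations and, using the strong Markov
property, coupled the exit time to an exponential time built from the noise. For
delay equations, H\"ogele and Pavlyukevich \cite{HP19} adapted the method of
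\cite{God,IPW}, which reduces the problem by the Markov property to several
scenarios on a finite time interval. Wang and Rhee \cite{WR23,WR26} derived exit
laws from locally uniform sample-path large deviations and an asymptotic
regeneration scheme.

In this paper we prove the theorem of \cite{Pav} without restarting the process.
We keep the splitting of the jumps from \cite{IP06}. The common form of the three
equations and the use of Gronwall's lemma on intervals of fixed length are as in
\cite{HP14}, and the comparison with an exponential time of the noise is an idea
found in \cite{Hoe}. The simplification comes from two observations. First, a
standard moment inequality and a union bound control the small jumps over the
whole time scale of the exit at once. Second, at any moment up to the exit, the
process was still in the domain $T$ time units earlier. If no big jump has
occurred since, it is therefore close to the origin, whatever happened before.
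The exit time can then be read off the path of the noise. The Markov property
enters only at the end, at deterministic times, to reach negative $u$.

One correction is needed. The statement in \cite{Pav} is false if the limiting
jump measure may charge the jumps that lead from the origin exactly onto the
boundary (Example \ref{ex:counter}). The proof in \cite{Pav} tacitly neglects
these jumps, and \cite{HP14} excludes them by hypothesis. We exclude them as well
when we identify the limit, and we prove bounds that hold in all cases.

\section{Object of study}

The setting is that of \cite{Pav}.

\subsection{The underlying dynamical system}

Let $U\in C^2(\R^n,\R)$ have a unique global minimum $U(0)=0$, with positive
definite Hessian, and let $\nabla U$ be Lipschitz with constant $K$. Denote by
$Y_t(y)$, $t\in\R$, the flow of $\dot Y=-\nabla U(Y)$. Let $\G\ni0$ be a bounded
domain with piecewise smooth boundary, on which $-\nabla U$ points uniformly
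inwards. As in \cite{Pav}, the trajectories starting in $\G$ stay in $\G$ and
converge to $0$. We count this among the hypotheses, since uniqueness of the
global minimum does not exclude other critical points. Put
$d(y):=\operatorname{dist}(y,\R^n\setminus\G)$.

\begin{lem}\label{l:flow}
We have $\sup_{y\in\G}\|Y_t(y)\|\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:dist}
d(Y_t(y))\ge e^{-Kt}d(y),\qquad y\in\G,\ t\ge0.
\end{equation}
\end{lem}
\begin{proof}
The origin is the only critical point of $U$ in $\overline\G$. So for each $a>0$
there is $c_a>0$ with $\|\nabla U\|^2\ge c_a$ on $\overline\G\cap\{U\ge a\}$.
Since $\frac{d}{dt}U(Y_t)=-\|\nabla U(Y_t)\|^2$, all trajectories from $\G$ lie
in $\overline\G\cap\{U\le a\}$ for $t\ge\max_{\overline\G}U/c_a$. These compact
sets shrink to $\{0\}$ as $a\downarrow0$, which gives the first claim. If
$w\notin\G$, then $Y_{-t}(w)\notin\G$ by invariance, and hence
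$d(y)\le\|y-Y_{-t}(w)\|\le e^{Kt}\|Y_t(y)-w\|$. This is \eqref{eq:dist}.
\end{proof}

\subsection{The driving L\'evy process}

Let $Z$ be a L\'evy process in $\R^q$ with the decomposition
\begin{equation}\label{eq:LI}
Z_t=\mu t+W_t+\int_0^t\!\int_{\|z\|<1}z\,\tilde N(ds,dz)
+\int_0^t\!\int_{\|z\|\ge1}z\,N(ds,dz).
\end{equation}
Here $W$ is a Brownian motion with covariance matrix $A$, $N$ is the jump measure
with intensity $ds\,\nu(dz)$, and $\tilde N$ is its compensated version. The
L\'evy measure $\nu$ is regularly varying with index $-r<0$. This means that
$H(u):=\nu(\|z\|\ge u)$ is regularly varying with index $-r$ and that, with
\[
\lambda_\e:=H(\e^{-1}),
\]
we have $\nu(B/\e)/\lambda_\e\to m(B)$ as $\e\to0$ for all Borel sets $B$ bounded
away from $0$ with $m(\partial B)=0$. The non-zero measure $m$ is finite on such
sets and satisfies $m(aB)=a^{-r}m(B)$, so it does not charge spheres centred at
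$0$. By the portmanteau theorem, for open $O$ and closed $D$ bounded away from
$0$,
\begin{equation}\label{eq:port}
\liminf_{\e\to0}\frac{\nu(O/\e)}{\lambda_\e}\ge m(O),\qquad
\limsup_{\e\to0}\frac{\nu(D/\e)}{\lambda_\e}\le m(D).
\end{equation}

\subsection{SDE with multiplicative noise}

Let $F\colon\R^n\to\R^{n\times q}$ be smooth and bounded, with bounded Lipschitz
derivatives. Let $\varphi^w(x)$ be the value at time $1$ of the solution of
$\dot y=F(y)w$, $y(0)=x$. The It\^o, Stratonovich and Marcus versions of
$dX=-\nabla U(X)\,dt+\e F(X)\,dZ$, $X_0=x$, are by definition the equations
\begin{equation}\label{eq:sde}
\begin{aligned}
X_t=x&-\int_0^t\nabla U(X_s)\,ds+\e\int_0^tF(X_{s-})\,dZ_s
+\e^2\int_0^tc(X_s)\,ds\\
&+\sum_{s\le t}\big(\Phi(X_{s-},\e\Delta Z_s)-X_{s-}-\e F(X_{s-})\Delta Z_s\big)
\end{aligned}
\end{equation}
with the following coefficients, where
$c_i^\circ:=\frac12\sum_{j,k,l}A_{jk}F_{lk}\,\partial_lF_{ij}$:
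\[
\begin{array}{lll}
\text{It\^o:}&\Phi(x,w)=x+F(x)w,&c=0,\\
\text{Stratonovich:}&\Phi(x,w)=x+F(x)w,&c=c^\circ,\\
\text{Marcus:}&\Phi(x,w)=\varphi^w(x),&c=c^\circ.
\end{array}
\]
Each equation has a unique c\`adl\`ag strong solution, which is a Markov process
\cite{KPP,Pro}. It jumps according to $X_s=\Phi(X_{s-},\e\Delta Z_s)$.

In all three cases $c$ is bounded, $\Phi$ is continuous, and there is $C_0>0$
such that $g(x,w):=\Phi(x,w)-x$ satisfies
\begin{equation}\label{eq:g}
\|g(x,w)\|\le C_0\|w\|,\qquad \|g(x,w)-F(x)w\|\le C_0\|w\|^2 .
\end{equation}
In the Marcus case this follows from $g(x,w)=\int_0^1F(y(s))w\,ds$, since
$\|y(s)-x\|\le\sup\|F\|\,\|w\|$ and $F$ is Lipschitz. We shall not need to
distinguish the three equations again.

\section{The main result and examples}

Let $\tau_x=\tau_x(\e):=\inf\{t\ge0\colon X_t\notin\G\}$, and define
\[
E:=\{z\in\R^q\colon\Phi(0,z)\notin\G\},\qquad
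E_0:=\{z\in\R^q\colon\Phi(0,z)\notin\overline\G\}.
\]
Thus $E=\{z\colon F(0)z\notin\G\}$ for the It\^o and Stratonovich equations, and
$E=\{z\colon\varphi^z(0)\notin\G\}$ for the Marcus equation. By \eqref{eq:g},
$E$ is bounded away from $0$, so $m(E)<\infty$.

\begin{thm}\label{t:main}
Let $X$ solve any of the three equations. Let $0<\gamma<\frac12$ and
$\G_\e:=\{x\in\G\colon d(x)\ge\e^\gamma\}$.

\smallskip\noindent
(a) For every $t>0$,
\[
e^{-m(E)t}\le\liminf_{\e\to0}\inf_{x\in\G_\e}\P(\lambda_\e\tau_x>t)
\le\limsup_{\e\to0}\sup_{x\in\G}\P(\lambda_\e\tau_x>t)\le e^{-m(E_0)t}.
\]

\noindent
(b) Suppose that $m(E)>0$ and
\begin{equation}\label{eq:null}
m(E\setminus E_0)=m(\{z\colon\Phi(0,z)\in\partial\G\})=0.
\end{equation}
Then for every $u>-1$,
\[
\lim_{\e\to0}\sup_{x\in\G_\e}
\Big|\E e^{-u\,m(E)H(\e^{-1})\tau_x(\e)}-\frac1{1+u}\Big|=0.
\]
\end{thm}

Every fixed $x\in\G$ belongs to $\G_\e$ for small $\e$. So part (b) is Theorem
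3.1 of \cite{Pav}, including the uniformity in $x$, with condition
\eqref{eq:null} made explicit.

\begin{exm}[Cases in which \eqref{eq:null} is automatic]\label{ex:auto}
\normalfont
By homogeneity, in polar coordinates $z=s\theta$ the measure $m$ is the product
of $s^{-r-1}ds$ and a finite measure on the unit sphere. Hence \eqref{eq:null}
holds if each curve $s\mapsto\Phi(0,s\theta)$, $s>0$, lies on $\partial\G$ only
for a Lebesgue null set of $s$. For the It\^o and Stratonovich equations the
curves are rays, so this is true for every convex $\G$. For $n=1$ it is true for
all three equations, because the curves are constant or strictly monotone. This
covers both examples of \cite{Pav}.
\end{exm}

\begin{exm}[Condition \eqref{eq:null} cannot be omitted]\label{ex:counter}
\normalfont
Let $n=2$, $q=1$, $U(x)=x_1^2-x_1x_2+x_2^2$ and $F\equiv(1,0)^T$, so that the
three equations coincide. Let $Z$ be compound Poisson with $\nu(dz)=z^{-2}dz$ on
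$[1,\infty)$. Then $\lambda_\e=\e$ for $\e\le1$, $m(dz)=z^{-2}dz$ on
$(0,\infty)$, and
\[
Y_t(y)=e^{-2t}\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}y .
\]
Consider the domains
\[
\G'=(-2,2)^2,\qquad \G''=\G'\setminus Q,\qquad Q=[1,\infty)\times(-\infty,0].
\]
The forward flow preserves $\G'$ and the backward flow preserves $Q$, so both
domains are invariant. On each of their sides, the outward normal component of
$-\nabla U=(x_2-2x_1,\,x_1-2x_2)$ is at most $-1$. Thus both domains satisfy all
assumptions of \cite{Pav}, with $m(E)=\frac12$ for $\G'$ and $m(E)=1$ for $\G''$.

Start at $x=(\frac12,\frac12)$. The flow and the jumps both preserve the open
positive quadrant, so $X$ never visits $Q$. Hence the two domains have the same
exit time $\tau_x$. Without \eqref{eq:null}, part (b) would assert that both
$\e\tau_x/2$ and $\e\tau_x$ converge to the standard exponential law, which is
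impossible. Since $\G'$ is convex, the first assertion is the true one. For
$\G''$ the exit rate is therefore $m(E_0)=\frac12$ and not $m(E)=1$.
\end{exm}

\section{First exit times of the It\^o, Stratonovich and Marcus SDEs}

\subsection{Big and small jumps of $Z$}

Fix $\rho$ with $\frac12<\rho<1-\gamma$. For $\e\le1$ put $h:=\e^{1-\rho}$ and
call a jump of $Z$ \emph{big} if $\|\Delta Z_s\|\ge\e^{-\rho}$, that is, if
$\|\e\Delta Z_s\|\ge h$. The times $s_1<s_2<\cdots$ of the big jumps form a
Poisson process with rate $\beta_\e:=H(\e^{-\rho})$, and we set $s_0:=0$. Regular
variation gives
\begin{equation}\label{eq:rates}
\lambda_\e=\e^{r+o(1)},\qquad\beta_\e=\e^{r\rho+o(1)}.
\end{equation}
Define the remainder $R$ by
\begin{equation}\label{eq:R}
X_t=x-\int_0^t\nabla U(X_s)\,ds+\sum_{k\ge1\colon s_k\le t}\Delta X_{s_k}+R_t .
\end{equation}

\subsection{Perturbations by the small jumps}

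We use Kunita's moment inequality \cite[Theorem 2.11]{Kun} in the following form.
Let $p\ge2$ and $T>0$. For predictable integrands, the process
$V_t=\int_0^ta_s\,ds+\int_0^tf_s\,dW_s+\int_0^t\!\int b_s(z)\,\tilde N(ds,dz)$
satisfies
\[
\E\sup_{t\le T}\|V_t\|^p\le C\,\E\!\int_0^T\!\Big[\|a_s\|^p+\|f_s\|^p
+\Big(\int\|b_s\|^2d\nu\Big)^{p/2}+\int\|b_s\|^pd\nu\Big]ds,
\]
where $C$ does not depend on the integrands. Below, $C$ denotes constants that do
not depend on $\e$, on $x$, or on the position of a time interval.

\begin{lem}\label{l:R}
For $p\ge2$ and $T>0$ we have $\E\sup_{s\le v\le s+T}\|R_v-R_s\|^p\le Ch^p$ for
all $s\ge0$, $x\in\R^n$ and $\e\le1$.
\end{lem}
\begin{proof}
Insert \eqref{eq:LI} into \eqref{eq:sde} and compensate all jumps that are not
big. This gives
\[
R_t=\int_0^ta_\e(X_s)\,ds+\e\int_0^tF(X_{s-})\,dW_s
+\int_0^t\!\int_{\|z\|<\e^{-\rho}}g(X_{s-},\e z)\,\tilde N(ds,dz),
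\]
where
\[
a_\e(y)=\e F(y)\mu+\e^2c(y)
+\int_{\|z\|<\e^{-\rho}}\big(g(y,\e z)-\e F(y)z\,\mathbb I_{\{\|z\|<1\}}\big)\,\nu(dz).
\]
By \eqref{eq:g} and $\e\le h$, for all $y$ and all $\|z\|<\e^{-\rho}$,
\[
\|a_\e(y)\|\le C\big(\e+\e^2+hH(1)\big)\le Ch,\qquad
\|g(y,\e z)\|\le C_0h\,(1\wedge\|z\|),
\]
and also $\|\e F(y)\|\le Ch$. Since $\int(1\wedge\|z\|^2)\,\nu(dz)<\infty$,
Kunita's inequality on $[s,s+T]$ yields the claim.
\end{proof}

Now fix $t>0$ and $0<\delta<d(0)/3$. By Lemma \ref{l:flow} there is $T>0$ with
$\|Y_T(y)\|\le\delta/2$ for all $y\in\G$. Put
\[
S:=t/\lambda_\e,\qquad\eta:=\tfrac12e^{-2KT}\e^\gamma .
\]
Let $\Omega_\e=\Omega_\e(x)$ be the event on which
\begin{itemize}
\item[(A)] $\|R_v-R_s\|\le\eta$ whenever $0\le s\le v\le S$ and $v-s\le T$;
\item[(B)] $s_{k+1}-s_k>T$ for all $k\ge0$ with $s_k\le S$.
\end{itemize}

\begin{lem}\label{l:good}
$\P(\Omega_\e)\to1$ as $\e\to0$, uniformly in $x$.
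\end{lem}
\begin{proof}
Any two times $s,v$ as in (A) lie in a common interval $[jT,(j+2)T]$ with an
integer $0\le j\le S/T$. By Lemma \ref{l:R} and Markov's inequality, (A) fails
with probability at most
\[
C(S/T+1)(2h/\eta)^p=\e^{p(1-\rho-\gamma)-r+o(1)},
\]
which tends to $0$ if $p$ is large. Since $s_{k+1}-s_k$ is independent of $s_k$,
(B) fails with probability at most
\[
\sum_{k\ge0}\P(s_k\le S)\,\beta_\e T=(1+\beta_\e S)\beta_\e T
=\beta_\e T+\e^{r(2\rho-1)+o(1)}\to0.
\]
We used \eqref{eq:rates} in both estimates.
\end{proof}

\subsection{The first exit time}

From the ball $\|y\|\le\delta$, consider the jumps that surely lead out of
$\overline\G$, and those that may lead out of $\G$ or close to its boundary:
\[
\begin{aligned}
E^-_\delta&:=\{z\colon\Phi(y,z)\notin\overline\G\text{ for all }\|y\|\le\delta\},\\
E^+_\delta&:=\{z\colon d(\Phi(y,z))\le\delta\text{ for some }\|y\|\le\delta\}.
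\end{aligned}
\]
Since $\Phi$ is continuous and the ball is compact, $E^-_\delta$ is open,
$E^+_\delta$ is closed, and
\begin{equation}\label{eq:mono}
E^-_\delta\uparrow E_0,\qquad E^+_\delta\downarrow E\qquad\text{as }\delta\downarrow0.
\end{equation}
Both sets lie in $\{\|z\|>\delta/C_0\}$, because
$d(\Phi(y,z))\ge d(0)-\delta-C_0\|z\|$ for $\|y\|\le\delta$. The times
\[
\sigma^\pm:=\inf\{s>0\colon\e\Delta Z_s\in E^\pm_\delta\}
\]
are exponentially distributed with rates $\nu(E^\pm_\delta/\e)$, and infinite if
the rate is zero. Take $\e$ so small that $\e^\gamma\le\delta$ and
$h\le\delta/C_0$. Then the jumps at $\sigma^\pm$ are big.

\begin{lem}\label{l:path}
On $\Omega_\e$ the following hold.

\noindent (i) If $x\in\G$ and $\sigma^-\le S$, then $\tau_x\le\sigma^-$.

\noindent (ii) If $x\in\G_\e$ and $\tau_x\le S$, then $\sigma^+\le\tau_x$.
\end{lem}
\begin{proof}
Write $\tau=\tau_x$.

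\smallskip\noindent\textbf{Step 1.}
Let $0\le s\le v\le S$ with $v-s\le T$, and suppose that $(s,v]$ contains no big
jump. Then \eqref{eq:R}, (A) and Gronwall's lemma give
\begin{equation}\label{eq:gron}
\|X_v-Y_{v-s}(X_s)\|\le e^{KT}\eta=\tfrac12e^{-KT}\e^\gamma\le\delta/2.
\end{equation}
If $s<v$ and only $(s,v)$ is free of big jumps, the same bound holds for
$X_{v-}$.

Now let $T\le v\le\tau\wedge S$ and take $s=v-T$. Then $s<\tau$, so $X_s\in\G$
and $\|Y_T(X_s)\|\le\delta/2$. Therefore
\begin{equation}\label{eq:back}
\|X_v\|\le\delta\quad\text{if $(v-T,v]$ contains no big jump.}
\end{equation}
By (B), the bound for $X_{v-}$ applies to each big jump time
$v=s_k\le\tau\wedge S$, so
\begin{equation}\label{eq:pre}
\|X_{s_k-}\|\le\delta\quad\text{for all $k\ge1$ with }s_k\le\tau\wedge S.
\end{equation}

\noindent\textbf{Step 2.}
Let $\sigma^-\le S$ and suppose that $\sigma^-<\tau$. By \eqref{eq:pre} and the
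definition of $E^-_\delta$, the jump at $\sigma^-$ takes $X$ out of $\G$. This
contradicts $\sigma^-<\tau$ and proves (i).

\smallskip\noindent\textbf{Step 3.}
Let $x\in\G_\e$ and $\tau\le S$, and suppose that $\tau<\sigma^+$. Let $s$ be the
last of the times $s_0,s_1,\dots$ with $s\le\tau$. Then $d(X_s)\ge\e^\gamma$. For
$s=0$ this is the assumption on $x$. For $s>0$ we even have $d(X_s)>\delta$, by
\eqref{eq:pre} and because $\e\Delta Z_s\notin E^+_\delta$.

There is no big jump in $(s,\tau]$. If $\tau-s\le T$, then \eqref{eq:dist} and
\eqref{eq:gron} give
\[
d(X_\tau)\ge e^{-KT}\e^\gamma-\tfrac12e^{-KT}\e^\gamma>0.
\]
If $\tau-s>T$, then $\|X_\tau\|\le\delta$ by \eqref{eq:back}. In both cases
$X_\tau\in\G$. This is impossible, since $\G$ is open and $X$ is
right-continuous, and (ii) follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:main}:}
(a) By Lemmas \ref{l:good} and \ref{l:path},
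\[
e^{-t\nu(E^+_\delta/\e)/\lambda_\e}-o(1)\le\P(\tau_x>S)
\le e^{-t\nu(E^-_\delta/\e)/\lambda_\e}+o(1).
\]
The lower bound is uniform over $x\in\G_\e$ and the upper bound is uniform over
$x\in\G$. Let $\e\to0$ using \eqref{eq:port}, and then let $\delta\downarrow0$
using \eqref{eq:mono}.

(b) Put $\xi_x:=m(E)\lambda_\e\tau_x$. Since $m(E_0)=m(E)$, part (a) gives
$\P(\xi_x>t)\to e^{-t}$ uniformly over $x\in\G_\e$, for each $t>0$. Choose
$a\in(0,1)$ with $a>-u$. Part (a) also gives
$\sup_{x\in\G}\P(\xi_x>1)\le e^{-a}$ for small $\e$. The Markov property at the
integer multiples of $(m(E)\lambda_\e)^{-1}$ then yields
\[
\P(\xi_x>t)\le e^{-a\lfloor t\rfloor}\le e^{-a(t-1)},\qquad t\ge0,\ x\in\G.
\]
Hence, along any sequences $\e\to0$ and $x\in\G_\e$, dominated convergence gives
\[
\E e^{-u\xi_x}=1-u\int_0^\infty e^{-ut}\,\P(\xi_x>t)\,dt
\ \longrightarrow\ 1-u\int_0^\infty e^{-(1+u)t}\,dt=\frac1{1+u}.
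\]
This is the asserted uniform convergence.\hfill$\blacksquare$

\end{document}
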